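\documentclass[reqno]{amsart}
\usepackage{enumerate,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\N{{\mathbb N}}
\newcommand\Cz{{C_0(\R^N)}}
\newcommand\Tma{T_{\mathrm{max}}}
\newcommand\Sz{{\mathcal S}_0}
\newcommand\Exc{{\mathcal E}}
\newcommand\loc{{\mathrm{loc}}}
\newcommand\Log{\operatorname{Log}}

\begin{document}

\title[Zeros and singularities]{Zeros and singularities of solutions to the semilinear heat and Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the spatial regularity, at a fixed time, of the solutions of the heat equation with nonlinear term $\lambda|u|^\alpha u$. We show that if $\alpha$ avoids a fixed countable set, then for every nonzero solution, in every dimension and at every positive time, the singular support of $u(t)$ is its zero set, and the H\"older exponent at a zero of order $m$ is exactly $2+m(1+\alpha)$. This is false for each rational $\alpha$ if $N\ge2$. For every $\alpha$ which is not an even integer, we obtain the optimal non-regularity at simple zeros at every positive time, and we determine exactly when a real-valued solution belongs locally to the borderline space $H^{3+\alpha+1/p,p}$. For the Schr\"odinger equation, we prove non-regularity at simple zeros at all but countably many times.
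\end{abstract}

\maketitle

\section{Introduction}

We consider the semilinear heat equation
\begin{equation}\label{NLH}
\begin{cases}
u_t=\Delta u+\lambda|u|^\alpha u\\
u(0,\cdot)=u_0
\end{cases}
\end{equation}
and the semilinear Schr\"odinger equation
\begin{equation}\label{NLS}
iu_t=\Delta u+\lambda|u|^\alpha u
\end{equation}
for complex-valued functions on $\R^N$, with $\alpha>0$ and $\lambda\in\C\setminus\{0\}$. Every $u_0\in\Cz$ gives rise to a unique maximal solution $u\in C([0,\Tma),\Cz)$ of~\eqref{NLH}. The function $F(z)=|z|^\alpha z$ is smooth away from $0$, so for $t>0$ the solution is $C^\infty$ wherever it does not vanish. We are interested in the converse. Does a zero of $u(t)$ force a singularity of $u(t)$, at the same place and at the same time? If so, how strong is it?

Cazenave, Dickstein and Weissler~\cite{CDW} proved that the roughness of $F$ does limit the regularity of the solutions. If $0<\alpha<1$, the third derivatives of $u$ are $\alpha$-H\"older continuous. Theorem~1.1 of~\cite{CDW} provides initial values in $C^\infty_{\mathrm c}(\R^N)$, odd in $x_N$, such that
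\begin{equation}\label{fCDW}
\int_s^t|\partial_N\Delta u(\sigma)|_\beta\,d\sigma=\infty,\qquad \alpha<\beta\le1,
\end{equation}
for all small $0\le s<t$, where $|\cdot|_\beta$ is the H\"older seminorm. As noted in~\cite[Remark~1.4]{CDW}, this gives no information at any given time. At a fixed small time, the result of~\cite[Theorem~1.7]{CDW} is that $u(t)\notin H^{s,p}$ if $0<\alpha<2$ and $s>5+\frac1p$. The same paper shows that~\eqref{NLS} is ill-posed in $H^s$ if $0<\alpha<1$ and $s>3+\frac N2+\alpha$.

The optimal Sobolev exponents were found by Pineau and Taylor~\cite{PT}, for $\lambda=\pm1$. With $s_c=\frac Np-\frac2\alpha$, they show that~\eqref{NLH} is locally well-posed in $H^{s,p}$ if $\max\{0,s_c\}<s<3+\alpha+\frac1p$. If $\alpha\notin2\N$, they give an initial value in $C^\infty_{\mathrm c}(\R^N)$ for which there is no solution in $C([0,T],H^{s,p})$ when $s\ge\max\{s_c,3+\alpha+\frac1p\}$. They prove the same non-existence result for~\eqref{NLS}, with $p=2$. Like~\eqref{fCDW}, these negative results concern particular initial values and whole intervals of time.

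Our main result applies to every solution, every time and every zero. We say that $x_0$ is a zero of \emph{order} $m\ge1$ of $f$ if $f(x_0+y)=P_0(y)+o(|y|^m)$, where $P_0\not\equiv0$ is a homogeneous polynomial of degree $m$. The zero is \emph{simple} if $m=1$. In the statements on~\eqref{NLH}, $N\ge1$ and $\lambda\in\C\setminus\{0\}$ are arbitrary unless otherwise specified, and $u$ is the maximal solution with an arbitrary initial value $u_0\in\Cz$, $u_0\not\equiv0$. All the zeros of $u(t)$ have finite order for $t>0$, see Proposition~\ref{eTan}.

\begin{thm}\label{eMain}
There exists a countable set $\Exc\subset(0,\infty)$, independent of $N$, $\lambda$ and $u_0$, such that the following holds if $\alpha\notin\Exc$. Let $0<t<\Tma$, and let $x_0$ be a zero of $u(t)$, of order $m$. Then
\begin{equation}\label{fMain}
\limsup_{x\to x_0}\frac{|u(t,x)-Q(x)|}{|x-x_0|^{2+m(1+\alpha)}}>0\quad\text{for every polynomial }Q,
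\end{equation}
and there is a polynomial $Q$ for which this upper limit is finite. In particular,
\begin{equation}\label{fSing}
\operatorname{sing\,supp}u(t)=\{x\in\R^N;\ u(t,x)=0\}
\end{equation}
for every $0<t<\Tma$.
\end{thm}

At a simple zero, only the even integers need to be excluded.

\begin{thm}\label{eSimple}
Let $\alpha\notin2\N$ and $0<t<\Tma$, and let $x_0$ be a simple zero of $u(t)$. Then~\eqref{fMain} holds with $m=1$. If, in addition, $u(t)$ vanishes on a $C^1$ submanifold of codimension $k$ containing $x_0$, then $u(t)$ is not in $H^{3+\alpha+\frac kp,p}$ near $x_0$, for any $1<p<\infty$.
\end{thm}

For the initial values of~\cite{CDW}, this gives the fixed-time form of~\eqref{fCDW}, and replaces $5+\frac1p$ by the exponent of~\cite{PT}.

\begin{cor}\label{eOdd}
Let $\alpha\notin2\N$, and let $u_0\in C^\infty_{\mathrm c}(\R^N)$ be odd in $x_N$, with $\partial_Nu_0(0)\ne0$. For every sufficiently small $t>0$ and all $1<p<\infty$, $u(t)\notin H^{3+\alpha+\frac1p,p}(\R^N)$. If $\alpha<1$, then also $|\partial_N\Delta u(t)|_\beta=\infty$ for all $\alpha<\beta\le1$.
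\end{cor}

The next theorem describes what happens at zeros of higher order when $\alpha$ is arbitrary.

\begin{thm}\label{eAll}
Let $\alpha>0$.
\begin{enumerate}[{\rm(i)}]
\item For all but countably many $t\in(0,\Tma)$, the following holds. If $x_0$ is a zero of $u(t)$ of order $m$ and $m\alpha\notin2\N$, then $u(t)$ is not $C^\beta$ near $x_0$ for any $\beta>2+m(1+\alpha)$.
\item If $N\ge2$, $m\in\N$ and $m\alpha\in2\N$, then there exists $u_0\in C^\infty_{\mathrm c}(\R^N)$ such that, for all small $t>0$, $u(t)$ has a zero of order $m$ at the origin and is $C^\infty$ near the origin.
\end{enumerate}
\end{thm}

\begin{rem}
Thus, if $N\ge2$, the identity~\eqref{fSing} holds for every solution at all but countably many times if and only if $\alpha$ is irrational. In particular, the exceptional set in Theorem~\ref{eMain} cannot be removed, since it must contain all positive rationals. The set $\Exc$ that we construct consists of these rationals and of the zeros of countably many explicit analytic functions. We do not determine the smallest possible $\Exc$, and the proof does not exhibit a specific number outside it.
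\end{rem}

For real-valued solutions, we can decide in all cases whether the regularity of $u(t)$ reaches the threshold of~\cite{PT}, or exceeds that of~\cite{CDW}.

\begin{thm}\label{eReal}
Let $\alpha\notin2\N$, and suppose that $\lambda$ and $u_0$ are real.
\begin{enumerate}[{\rm(i)}]
\item Given $0<t<\Tma$, an open set $\Omega\subset\R^N$ and $1<p<\infty$, the following properties are equivalent:
\begin{enumerate}[{\rm(a)}]
\item $u(t)$ has no simple zero in $\Omega$;
\item $u(t)\in H^{3+\alpha+\frac1p,p}_\loc(\Omega)$;
\item $u(t)\in C^\beta_\loc(\Omega)$ for some $\beta>3+\alpha$;
\item $u(t)\in C^\beta_\loc(\Omega)$ for all $\beta<4+2\alpha$.
\end{enumerate}
\item For all but countably many $t\in(0,\Tma)$, the simple zeros of $u(t)$ are dense in its zero set. At these times~\eqref{fSing} holds, and {\rm(a)--(d)} are equivalent to the absence of zeros in $\Omega$.
\end{enumerate}
\end{thm}

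Exceptional times do occur in~(ii), see Remark~\ref{eExc}. We do not know whether, for real-valued solutions, \eqref{fSing} holds at these times for every $\alpha\notin2\N$.

We now comment on the proof of Theorem~\ref{eMain}. Near a zero, $u$ is asymptotic to a homogeneous caloric polynomial $P$. This is classical~\cite{AV,Poon,Chen}, and is the starting point of the study of parabolic nodal sets~\cite{HL,HJ,HKM}. The nonlinear term adds to $u(t)$ a correction of degree $2+m(1+\alpha)$, namely the heat potential of $F(P)$ at the final time. As in~\cite{CDW} and~\cite{PT}, the source of the singularity is the behavior of $F$ at $0$. However, if $m\ge2$, then $P$ may depend on time, and the contributions of the earlier times might cancel. For one fixed $P$, analyticity in $\alpha$ shows that this happens for at most countably many $\alpha$. The difficulty is that the polynomials $P$ form continuous families. We overcome it by following the correction into the complex domain, up to the first complex zero of $P(0,\cdot)$. At that point the problem becomes one-dimensional, and depends only on $\alpha$ and two integers.

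The argument for Theorem~\ref{eAll}~(i) compares two nearby times. This idea does not need parabolic smoothing, and yields our last result.

\begin{thm}\label{eSch}
Let $\alpha\notin2\N$, let $I$ be an interval, and let $u$ be a distributional solution of~\eqref{NLS} such that $u$ and $\nabla u$ are bounded and uniformly continuous on $I\times\R^N$. For all but countably many $t\in I$, the following holds at every simple zero $x_0$ of $u(t)$. The function $u(t)$ is not $C^\beta$ near $x_0$ for any $\beta>3+\alpha$. If it vanishes on a $C^1$ submanifold of codimension $k$ containing $x_0$, then it is not in $H^{3+\alpha+\frac k2}$ near $x_0$.
\end{thm}

\begin{rem}
Theorem~\ref{eSch} applies to any solution in $C([0,T],H^s(\R^N))$ with $s>1+\frac N2$. For the initial values of Corollary~\ref{eOdd}, it shows that such a solution is outside $H^{\alpha+\frac72}$ at all but countably many small times. The case $k=2$ requires no symmetry. It applies for small times as soon as $u(0)$ has a zero where $\nabla\Re u(0)$ and $\nabla\Im u(0)$ are linearly independent, which is an open condition in $C^1$. For smooth initial values with a simple zero, $t=0$ is an exceptional time.
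\end{rem}

In Section~\ref{sZero} we recall the behavior of $u$ near a zero. In Section~\ref{sSing} we compute the leading singular term, and prove Theorems~\ref{eSimple} and~\ref{eAll} and Corollary~\ref{eOdd}. Theorems~\ref{eMain}, \ref{eReal} and~\ref{eSch} are proved in Sections~\ref{sMain}, \ref{sReal} and~\ref{sSch}, respectively.

\medskip
\noindent{\bf Notation and function spaces.}
We write $\N=\{1,2,\dots\}$. We denote by $C^\beta$ the H\"older spaces and by $H^{s,p}$ the Bessel potential spaces, with $H^s=H^{s,2}$. A function $f$ belongs to such a space \emph{near} $x_0$ if $\chi f$ does, for some $\chi\in C^\infty_{\mathrm c}(\R^N)$ equal to $1$ in a neighborhood of $x_0$. We use freely the interior estimates for the heat equation~\cite[Chapter~IV]{LSU}. They imply that if $u$ solves~\eqref{NLH}, then $u$, $\nabla u$, $\nabla^2u$, $\nabla^3u$, $u_t$ and $\nabla u_t$ are bounded and continuous on $[t_1,t_0]\times\R^N$ whenever $0<t_1<t_0<\Tma$.

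We let $G(t,x)$ be the heat kernel, extended by $0$ for $t\le0$, and we set $R(t,x)=|t|^{1/2}+|x|$. A polynomial $P(t,x)$ is \emph{caloric} if $P_t=\Delta P$. In its degree, $t$ is counted twice. The homogeneous caloric polynomials of degree $m$ are the finite sums $P=e^{t\Delta}P_0$, where $P_0=P(0,\cdot)$ is homogeneous of degree $m$.

We detect singularities by means of oscillating test functions, as in wavelet analysis~\cite{Jaffard}. Let $\Sz$ be the space of Schwartz functions whose Fourier transform vanishes near $0$. A tempered distribution vanishes on $\Sz$ if and only if it is a polynomial, and $(-\Delta)^s$ is a bijection of $\Sz$ for every real $s$. For $\psi\in\Sz$ we set $\psi^s=e^{s\Delta}\psi$. There is $c>0$ such that, for every $M$,
\begin{equation}\label{fDec}
|\psi^s(y)|\le C_Me^{-cs}(1+|y|)^{-M},\qquad s\ge0.
\end{equation}
For $f\in L^\infty(\R^N)$ and $\rho>0$, let
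\[
T^\psi_\rho f(x)=\int_{\R^N}f(x+\rho y)\psi(y)\,dy.
\]
The following two properties hold as $\rho\to0$.
\begin{enumerate}[{\rm(T1)}]
\item If $f(x)=Q(x)+o(|x-x_0|^\beta)$ for a polynomial $Q$, then $T^\psi_\rho f(x_0)=o(\rho^\beta)$. If $B$ is an open ball containing $x_0$, then $T^\psi_\rho f(x_0)=O(\rho^\beta)$ uniformly for $f$ in a bounded subset of $L^\infty(\R^N)\cap C^\beta(B)$.
\item Let $s>0$, $1<p<\infty$ and $\chi f\in H^{s,p}$, with $\chi=1$ near $x_0$. Then $\|T^\psi_\rho f\|_{L^p(B(x_0,\eta))}=o(\rho^s)$ for small $\eta>0$. This is uniform if $f$ stays bounded in $L^\infty$ and $\chi f$ stays in a compact subset of $H^{s,p}$.
\end{enumerate}
Indeed, (T1) holds because $\psi$ annihilates polynomials. For (T2), the contribution of $(1-\chi)f$ is $O(\rho^M)$ for every $M$. Moreover $T^\psi_\rho=\rho^sT^\varphi_\rho(-\Delta)^{s/2}$ with $\varphi=(-\Delta)^{-s/2}\psi$, and $T^\varphi_\rho\to0$ strongly on $L^p$ since $\int\varphi=0$.

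Finally, we recall that a set $A\subset\R$ has only countably many points which are \emph{isolated from the left}, i.e., which are not the limit of a strictly increasing sequence in $A$.

\section{Zeros and caloric polynomials}\label{sZero}

The results of this section are known, see~\cite{AV,Poon,Chen}. We include short proofs in the form needed for complex-valued solutions. The first lemma follows the method of Bers~\cite{Bers}.

\begin{lem}\label{eBers}
Let $\mu>0$, $\mu\notin\N$, $r>0$ and $U=\{(t,x);\ t\le0,\ R(t,x)<r\}$. Let $v$ and $f$ be bounded and continuous on $U$, with $v_t-\Delta v=f$ and $|f|\le CR^\mu$. Then there is a caloric polynomial $Q$ such that $v=Q+O(R^{\mu+2})$ in $U$.
\end{lem}

\begin{proof}
Let $n=[\mu]+2$, and denote by $X,Y$ points of space-time. For $Y\ne0$, let $G_Y(X)$ be the Taylor polynomial of degree $n$ of $X\mapsto G(X-Y)$ at $X=0$. It is caloric, and by homogeneity
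\begin{align*}
|G_Y(X)|&\le C\sum_{j\le n}R(X)^jR(Y)^{-N-j},\\
|G(X-Y)-G_Y(X)|&\le CR(X)^{n+1}R(Y)^{-N-n-1}\quad\text{if }R(Y)\ge2R(X).
\end{align*}
Set $v_1(X)=\int_U[G(X-Y)-G_Y(X)]f(Y)\,dY$. The set $\{R<\varrho\}$ has measure $C\varrho^{N+2}$, and $n<\mu+2<n+1$. Splitting the integral at $R(Y)=2R(X)$, we obtain $|v_1|\le CR^{\mu+2}$. The function $v-v_1$ is bounded and caloric in $U$, hence smooth up to $t=0$ near the origin. We take for $Q$ its Taylor polynomial of degree $n$.
\end{proof}

\begin{prop}\label{eTan}
Let $0<t_0<\Tma$ and $u(t_0,x_0)=0$. There exists a homogeneous caloric polynomial $P\not\equiv0$, of degree $m\ge1$, such that
\begin{equation}\label{fTan}
|u(t_0-s,x_0+y)|\le CR^m,\qquad|u(t_0-s,x_0+y)-P(-s,y)|\le CR^{m+1}
\end{equation}
for $0\le s\le t_0/2$ and $y\in\R^N$, where $R=\sqrt s+|y|$. In particular, $x_0$ is a zero of $u(t_0)$ of order $m$.
\end{prop}

\begin{proof}
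The bound $|u(t_0-s,x_0+y)|\le CR^k$ holds for $k=1$. If it holds for some $k\in\N$, then Lemma~\ref{eBers} with $\mu=k-\frac12$ shows that~\eqref{fTan} holds with $m=k$ and a possibly zero polynomial $P$. If $P=0$, the bound holds for $k+1$. It is therefore enough to show that it cannot hold for every $k$.

We use the Dirichlet quotient, as in~\cite{BT,Poon}. Choose $0<t_1<t_0$ with $u(t_1)\not\equiv0$, and set
\[
w(\tau,y)=u(t_0-e^{-\tau},x_0+e^{-\tau/2}y),\qquad\tau\ge-\log(t_0-t_1).
\]
Then $w_\tau=-Aw+b$, where $A=-\Delta+\frac12y\cdot\nabla$ and $|b|\le Ce^{-\tau}|w|$. The operator $A$ is symmetric and nonnegative for the scalar product $(f,g)=\Re\int f\overline g\,e^{-|y|^2/4}$. As long as $w\ne0$, the quotient $\Lambda=(Aw,w)/\|w\|^2$ satisfies
\[
\tfrac12\Lambda'\|w\|^2=-\|(A-\Lambda)w\|^2+((A-\Lambda)w,b)\le\tfrac14\|b\|^2\le Ce^{-2\tau}\|w\|^2.
\]
Thus $\Lambda$ is bounded, and $(\log\|w\|)'\ge-\Lambda-Ce^{-\tau}\ge-K$ for some $K$. Hence $w$ never vanishes identically and $\|w(\tau)\|\ge ce^{-K\tau}$. The bound with exponent $k$ gives $\|w(\tau)\|\le Ce^{-k\tau/2}$, so $k\le2K$.
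\end{proof}

We call $P$ the \emph{tangent polynomial} of $u$ at $(t_0,x_0)$.

\section{Spatial singularities at the zeros}\label{sSing}

Fix $0<t_0<\Tma$ and $\psi\in\Sz$. Duhamel's formula on $[t_0/2,t]$ and~\eqref{fDec} yield
\begin{equation}\label{fDuh}
T^\psi_\rho u(t)(x)=\lambda\rho^2\int_0^{\frac{t-t_0/2}{\rho^2}}\!\!\int_{\R^N}F\bigl(u(t-\rho^2s,x+\rho y)\bigr)\psi^s(y)\,dy\,ds+O(e^{-c/\rho^2}),
\end{equation}
uniformly for $3t_0/4\le t\le t_0$ and $x\in\R^N$. Given a homogeneous caloric polynomial $P$ and $\sigma\ge0$, we define
\begin{equation}\label{fJ}
J_\sigma(P,\psi)=\int_0^\infty\!\!\int_{\R^N}F\bigl(P(-\sigma-s,y)\bigr)\psi^s(y)\,dy\,ds.
\end{equation}
If $P$ is the tangent polynomial at a zero $(t_0,x_0)$ of order $m$, then by~\eqref{fTan}, \eqref{fDuh} and dominated convergence,
\begin{equation}\label{fLim}
\lim_{\rho\to0}\rho^{-2-m(1+\alpha)}\,T^\psi_\rho u(t_0-\sigma\rho^2)(x_0)=\lambda J_\sigma(P,\psi).
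\end{equation}
We say that $P$ is \emph{silent} if $J_0(P,\psi)=0$ for all $\psi\in\Sz$. By (T1) and~\eqref{fLim}, \emph{property~\eqref{fMain} holds at every zero whose tangent polynomial is not silent.}

If $P=\ell(y)$ is a nonzero linear form, then
\begin{equation}\label{fLin}
J_0(\ell,\psi)=\int_{\R^N}F(\ell)\,(-\Delta)^{-1}\psi.
\end{equation}
On a line through $0$ where $\ell\not\equiv0$, the function $F(\ell)$ is a nonzero multiple of $|s|^\alpha s$. Therefore, if $\alpha\notin2\N$, then $F(\ell)$ is not a polynomial and $\ell$ is not silent.

\begin{proof}[Proof of Theorem~$\ref{eSimple}$]
We write $t_0$ for $t$, and set $\ell(y)=\nabla u(t_0,x_0)\cdot y$. The first assertion has just been proved. Fix $\psi$ such that $J_0(\ell,\psi)\ne0$, and consider sequences with
\begin{equation}\label{fSeq}
\rho_n\to0,\qquad x_n\to x_0,\qquad u(t_0,x_n)=o(\rho_n).
\end{equation}
The functions $\rho_n^{-1}u(t_0-\rho_n^2s,x_n+\rho_ny)$ converge to $\ell(y)$, and are bounded by $C(1+s+|y|)$ on the domain of integration in~\eqref{fDuh}. Hence $\rho_n^{-3-\alpha}T^\psi_{\rho_n}u(t_0)(x_n)\to\lambda J_0(\ell,\psi)$. It follows that, for all small $\eta>0$ and $\rho\le\eta$,
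\begin{equation}\label{fLow}
|T^\psi_\rho u(t_0)|\ge\eta\rho^{3+\alpha}\quad\text{on}\quad\Sigma_\rho=\{x\in B(x_0,\eta);\ |u(t_0,x)|\le\eta\rho\}.
\end{equation}
Since $u(t_0)$ is Lipschitz, $\Sigma_\rho$ contains the $c\rho$-neighborhood of a fixed piece of the submanifold. Thus $|\Sigma_\rho|\ge c\rho^k$, and
\[
\|T^\psi_\rho u(t_0)\|_{L^p(B(x_0,\eta))}\ge c\rho^{3+\alpha+\frac kp}.
\]
The result follows from (T2).
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{eOdd}$]
By uniqueness, $u(t)$ is odd in $x_N$. Since $\nabla u$ is continuous up to $t=0$, the origin is a simple zero of $u(t)$ for small $t$, with $\ell(y)=ay_N$ and $a\ne0$. So Theorem~\ref{eSimple} applies with $k=1$. Next, $\partial_NF(\ell)=(1+\alpha)F(a)|y_N|^\alpha$ is not a polynomial. By~\eqref{fLin}, there is $\varphi\in\Sz$ such that $\psi=\partial_N\Delta\varphi$ satisfies $J_0(\ell,\psi)\ne0$. We have $T^\psi_\rho u(t)=-\rho^3T^\varphi_\rho\partial_N\Delta u(t)$, so~\eqref{fLim} shows that $\rho^{-\alpha}T^\varphi_\rho\partial_N\Delta u(t)(0)$ has a nonzero limit. We conclude by (T1).
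\end{proof}

\begin{proof}[Proof of Theorem~$\ref{eAll}$]
(i) Consider the sets
\[
A=\{t\in(0,\Tma);\ \|u(t)\|_{C^\beta(B)}\le M\},
\]
where $B$ is a ball with rational center and radius, $\beta>0$ is rational and $M\in\N$. Let $E$ be the countable set of times which belong to one of these sets and are isolated from the left in it. Let $t_0\notin E$, and let $x_0$ be a zero of $u(t_0)$ of order $m$, with tangent polynomial $P$. Suppose that $u(t_0)$ is $C^\beta$ near $x_0$ for some $\beta>2+m(1+\alpha)$, which we may take rational.

There exist a ball $B\ni x_0$ and a strictly increasing sequence $t_n\to t_0$ such that $u(t_n)$ is bounded in $C^\beta(B)$. Given $\sigma>0$, we apply~\eqref{fLim} along $\rho_n=((t_0-t_n)/\sigma)^{1/2}$. By (T1), $J_\sigma(P,\psi)=0$ for all $\sigma>0$ and $\psi\in\Sz$. Consequently,
\[
\int_0^\varepsilon\!\!\int_{\R^N}F\bigl(P(-1-s,y)\bigr)\psi^s(y)\,dy\,ds=J_1(P,\psi)-J_{1+\varepsilon}(P,\psi^\varepsilon)=0.
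\]
Dividing by $\varepsilon$ and letting $\varepsilon\to0$, we see that $F(h)$ is a polynomial, where $h=P(-1,\cdot)$. Choose $e\in\R^N$ with $P_0(e)\ne0$. Then $|h(se)|^\alpha=F(h(se))/h(se)$ is a rational function of $s$, which is equivalent to $|P_0(e)|^\alpha|s|^{m\alpha}$ both as $s\to+\infty$ and as $s\to-\infty$. Hence $m\alpha\in2\N$.

(ii) Write $x=(z,x'')\in\C\times\R^{N-2}$ and $r=|z|$. We identify functions of $(r,x'')$ with functions on $\R^{2m+2}\times\R^{N-2}$ which are radial in the first variable. Let $v_0\in C^\infty_{\mathrm c}(\R^{N+2m})$ be such a function, with $v_0(0)=1$, and let $u_0=z^mv_0(r,x'')$. By uniqueness, $u(t,e^{i\vartheta}z,x'')=e^{im\vartheta}u(t,z,x'')$, so $V=\lambda|u|^\alpha$ depends only on $(t,r,x'')$. This potential is bounded and H\"older continuous on $[0,T]\times\R^N$ for $T<\Tma$.

Let $v$ be the bounded solution of $v_t=\Delta v+Vv$ in $\R^{N+2m}$ with $v(0)=v_0$. It is radial in the first variable, and
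\[
\Delta_x(z^mv)=z^m\Bigl(v_{rr}+\frac{2m+1}rv_r+\Delta_{x''}v\Bigr).
\]
Thus $z^mv$ and $u$ solve the same linear Cauchy problem in $\R^N$. Both have at most polynomial growth, so $u=z^mv$. It follows that $v_t=\Delta v+\lambda r^{m\alpha}F(v)$, where $r^{m\alpha}$ is a polynomial. For small $t$, $v$ does not vanish near the origin, hence is $C^\infty$ there. The result follows.
\end{proof}

\section{Exact regularity at every time}\label{sMain}

In this section we prove Theorem~\ref{eMain}. It is a consequence of the following property of caloric polynomials.

\begin{prop}\label{eSil}
There exists a countable set $\Exc\subset(0,\infty)$, containing the positive rationals, such that if $\alpha\notin\Exc$, then no nonzero homogeneous caloric polynomial of positive degree, in any dimension, is silent.
\end{prop}

Silence is invariant under orthogonal changes of variables and under multiplication by a nonzero constant. We denote by $P^*$ the polynomial whose coefficients are the conjugates of those of $P$. We first treat a single polynomial.

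\begin{lem}\label{eOne}
A given homogeneous caloric polynomial $P\not\equiv0$ of degree $m\ge1$ is silent for at most countably many $\alpha>0$.
\end{lem}

\begin{proof}
The case $m=1$ follows from~\eqref{fLin}, so let $m\ge2$. Define $\psi\in\Sz$ by $\widehat\psi(\xi)=P_0^*(i\xi)\chi(|\xi|)$, where $\chi\in C^\infty_{\mathrm c}(0,\infty)$ is nonnegative and not identically zero. By~\eqref{fDec}, $J_0(P,\psi)$ is a holomorphic function of $\alpha$ for $\Re\alpha>-1$, and is continuous for $\Re\alpha\ge-1$. It suffices to show that it does not vanish at $\alpha=-2/m$.

For this value, $F(P(-s,y))=s^{\frac{m-2}2}F(h)(y/\sqrt s)$ with $h=P(-1,\cdot)$. Therefore
\[
J_0(P,\psi)=\int_{\R^N}F(h)\Psi,\qquad\Psi(y)=\int_0^\infty s^{\frac{m-2+N}2}\psi^s(\sqrt s\,y)\,ds.
\]
For $\xi\ne0$,
\[
\widehat\Psi(\xi)=e^{-|\xi|^2}\int_0^\infty s^{\frac{m-2}2}\widehat\psi(\xi/\sqrt s)\,ds=c\,P_0^*(i\xi)e^{-|\xi|^2},
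\]
where $c=2\int_0^\infty\chi(r)\,dr/r>0$. Thus
\[
\Psi=cP_0^*(\partial)G(1,\cdot)=c(-2)^{-m}\,\overline h\,G(1,\cdot).
\]
The last equality follows by expanding in powers of $a$ the identity
\[
G(1,y+a)=G(1,y)e^{-\frac{a\cdot y}2-\frac{|a|^2}4}=G(1,y)\,e^{-\Delta}e^{-\frac{a\cdot y}2}.
\]
We conclude that $J_0(P,\psi)=c(-2)^{-m}\int|h|^{2-\frac2m}G(1,\cdot)\ne0$.
\end{proof}

We next introduce the functions which govern the one-dimensional problem. For integers $k\ge0$, let
\[
q_k(\tau)=\sum_{0\le2j\le k}\frac{k!}{j!\,(k-2j)!}\,\tau^j,\quad\text{so that}\quad e^{s\partial_x^2}x^k=x^kq_k(s/x^2).
\]
Given $k\ge1$ and $l\ge0$, define $c_n=c_n(\alpha)$ and $d=d(\alpha)$ by
\begin{equation}\label{fcn}
q_k(\tau)^{1+\frac\alpha2}q_l(\tau)^{\frac\alpha2}=\sum_{n\ge0}c_n\tau^n\quad\text{near }\tau=0,\qquad d=-k-\frac{(k+l)\alpha}2,
\end{equation}
where $c_0=1$, and set
\[
S_{k,l}(\alpha)=\sum_{n\ge0}\frac{n!\,c_n}{\Gamma(d+2n)}.
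\]

\begin{lem}\label{eEnt}
The function $S_{k,l}$ is entire and is not identically zero.
\end{lem}

\begin{proof}
The $c_n$ are polynomials in $\alpha$. By Cauchy's inequality $|c_n|\le C^{n+1}$, locally uniformly in $\alpha\in\C$, so $S_{k,l}$ is entire. Now let $\alpha\to-\infty$ along the real axis. Then $d\to+\infty$ and $|\alpha|\le Cd$, so the left-hand side of~\eqref{fcn} remains bounded on the circle $|\tau|=1/d$. Hence $|c_n|\le Cd^n$, and
\[
|\Gamma(d)S_{k,l}(\alpha)-1|\le C\sum_{n\ge1}\prod_{j=1}^n\frac j{d+n+j-1}\le\frac Cd\sum_{n\ge1}2^{1-n}\longrightarrow0.\qedhere
\]
\end{proof}

The following lemma is the main step. We write $z\cdot z=\sum z_j^2$ for $z\in\C^N$. The condition $|\Im z|<|\Re z|$ which appears in the proof is the natural limit for the holomorphic extension of solutions of the heat equation in $\R^N\setminus\{0\}$, compare~\cite{SW}.

\begin{lem}\label{eCpx}
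Let $\alpha>0$, and let $P$ be a silent homogeneous caloric polynomial of degree $m\ge1$. Suppose that $P_0$ has no zero in $\R^N\setminus\{0\}$, but has a zero $z\in\C^N$ with $z\cdot z\ne0$. Then $S_{k,l}(\alpha)=0$ for some $k\ge1$, $l\ge0$.
\end{lem}

\begin{proof}
\emph{Step 1. The first complex zero.} Let $\kappa$ be the minimum of $|\Im z|/|\Re z|$ over the nonzero complex zeros of $P_0$. It is attained, by homogeneity, and $\kappa>0$. The zero set is invariant under multiplication by $e^{i\vartheta}$, so it contains a point with $z\cdot z>0$. Since $\Re(z\cdot z)=|\Re z|^2-|\Im z|^2$, we have $\kappa<1$.

If $z_0$ is a minimizer, then $\Re(e^{2i\vartheta}z_0\cdot z_0)$ is maximal at $\vartheta=0$. So $z_0\cdot z_0$ is real, i.e., $\Re z_0\perp\Im z_0$. In particular $N\ge2$, and after an orthogonal change of variables we may take $z_0=e_1+i\kappa e_N$. Set
\[
g(z)=\kappa|\Re z|-|\Im z|,\qquad D=\{g>0\},\qquad\ell(Z)=\kappa Z_1+iZ_N.
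\]
Neither $P_0$ nor $P_0^*$ vanishes in $D$, and
\begin{equation}\label{fg}
g(z_0+\rho Z)=\rho\,\Re\ell(Z)+O(\rho^2).
\end{equation}

Let $k\ge1$ and $l\ge0$ be the orders of vanishing of $P_0$ and $P_0^*$ at $z_0$. As $\rho\to0$, $\rho^{-k}P_0(z_0+\rho Z)$ converges to a nonzero homogeneous polynomial of degree $k$. By~\eqref{fg} and Hurwitz's theorem, this polynomial has no zero in $\{\Re\ell>0\}$. By homogeneity, it has none in $\{\ell\ne0\}$. It is therefore equal to $a\ell^k$ with $a\ne0$. Setting $\delta=1-\kappa^2>0$, we have $-\Delta[\varphi(\ell)]=\delta\varphi''(\ell)$, and so
\begin{equation}\label{fPlim}
\begin{gathered}
\rho^{-k}P(-\rho^2s,z_0+\rho Z)\longrightarrow a\,\ell^kq_k(\delta s/\ell^2),\\
\rho^{-k}|P(-\rho^2s,z_0+\rho Z)|\le C(1+\sqrt s+|Z|)^m\qquad(0<\rho\le1).
\end{gathered}
\end{equation}
The same holds for $P^*$, with $l$ in place of $k$ and a constant $a'\ne0$.

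\emph{Step 2. Holomorphic extension of $F(P)$.} Suppose that a polynomial $p$ of degree at most $m$ has no zero in a ball $B(z,r)\subset\C^N$. Factoring $p$ on each complex line through $z$, we see that $|p|\le2^m|p(z)|$ in that ball. By Cauchy's inequalities, $|\Delta^jp(z)|\le Cr^{-2j}|p(z)|$. We apply this to $P_0$ and $P_0^*$, with $z\in D$ and $r=g(z)/2$. It follows that if $K$ is large, then
\[
\Bigl|\frac{P(-s,z)}{P_0(z)}-1\Bigr|\le\frac12,\quad\Bigl|\frac{P^*(-s,z)}{P^*_0(z)}-1\Bigr|\le\frac12\qquad\text{whenever }g(z)>K\sqrt s.
\]
We fix such a $K$, so large that also $|q_k-1|\le\frac12$ and $|q_l-1|\le\frac12$ for $|\tau|\le2K^{-2}$.

The set $D$ retracts onto $\R^N\setminus\{0\}$ along the segments from $z$ to $\Re z$, and $P_0P_0^*>0$ on $\R^N\setminus\{0\}$. So $P_0P_0^*$ has a holomorphic logarithm $L$ in $D$ which is real at real points. For $g(z)>K\sqrt s$, we define, using principal logarithms,
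\[
f(s,z)=P(-s,z)\exp\frac\alpha2\Bigl(L(z)+\Log\frac{P(-s,z)}{P_0(z)}+\Log\frac{P^*(-s,z)}{P_0^*(z)}\Bigr).
\]
We also set $f(s,x)=F(P(-s,x))$ for all real $x$. The two definitions agree where both apply, the first is holomorphic in $z$, and in both cases $|f|=|P|^{1+\frac\alpha2}|P^*|^{\frac\alpha2}$.

Let $d$ be given by~\eqref{fcn}, and set $f_\rho(s,Z)=\rho^df(\rho^2s,z_0+\rho Z)$. By~\eqref{fPlim},
\begin{equation}\label{fBd}
|f_\rho(s,Z)|\le C(1+\sqrt s+|Z|)^{m(1+\alpha)}
\end{equation}
wherever $f_\rho$ is defined. Since the half-space $\{\Re\ell>0\}$ is convex, there are integers $n_\rho$ such that
\[
L(z_0+\rho Z)-(k+l)\log\rho-2\pi in_\rho\longrightarrow\Log(aa')+(k+l)\Log\ell(Z)
\]
locally uniformly there. We restrict $\rho$ to a sequence tending to $0$ along which $e^{i\pi\alpha n_\rho}$ converges. Then, for some constant $a_*\ne0$,
\begin{equation}\label{fflim}
f_\rho(s,Z)\longrightarrow a_*\sum_{n\ge0}c_n(\delta s)^n\ell(Z)^{-d-2n}\qquad\text{if }\Re\ell(Z)>K\sqrt s.
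\end{equation}

\emph{Step 3. Test functions concentrated at $z_0$.} Fix $1<\theta<1/\kappa$ and a nonnegative $\chi\in C^\infty_{\mathrm c}(1,\theta)$, $\chi\not\equiv0$. Let
\[
\phi_s(w)=\int\chi(\xi)e^{-s\xi^2+i\xi w}\,d\xi,\qquad w\in\C,
\]
and let $G'$ be the heat kernel of $\R^{N-1}$. Writing $x=(x',x_N)$, we consider
\[
\psi(x)=G'\Bigl(1,\frac{x'-e_1}\rho\Bigr)\,\phi_0\Bigl(\frac{x_N-i\kappa}\rho\Bigr).
\]
This function belongs to $\Sz$, since its Fourier transform is supported in $\{\xi_N\ge1/\rho\}$. After the change of variables $x=z_0+\rho(v,w)$ and a rescaling of time, the identity $J_0(P,\psi)=0$ reads
\begin{equation}\label{fZero}
\int_0^\infty\!\!\int_{\R^{N-1}}G'(1+s,v)\int_{\Im w=-\kappa/\rho}\phi_s(w)f_\rho\bigl(s,(v,w)\bigr)\,dw\,dv\,ds=0.
\end{equation}

Set $b=b(s,v)=\kappa|v|+K\sqrt s+1$. If $-\kappa/\rho\le\Im w\le-b$, then
\[
g\bigl(z_0+\rho(v,w)\bigr)\ge\kappa(1-\rho|v|)-(\kappa-\rho b)>K\rho\sqrt s,
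\]
so $f_\rho$ is holomorphic in $w$ on this strip. By~\eqref{fBd} and Cauchy's theorem, we may move the line of integration in~\eqref{fZero} to $\Im w=-\min\{b,\kappa/\rho\}$. On the new line, integration by parts in $\xi$ gives, for every $M$,
\[
|\phi_s(w)|\le C_M(1+s+b)^M(1+|\Re w|)^{-M}e^{-s+\theta b}.
\]
The quantity $\Theta=\frac{|v|^2}{4(1+s)}+1+s$ satisfies $\Theta\ge\max\{|v|,s\}$. Since $\theta\kappa<1$, it follows that
\[
G'(1+s,v)e^{-s+\theta b}\le Ce^{-(1-\theta\kappa)\Theta+\theta K\sqrt\Theta}\le Ce^{-c(s+|v|)}.
\]
Together with~\eqref{fBd}, this allows us to let $\rho\to0$ by dominated convergence.

On the line $\Im w=-b$, we have $\ell=\kappa v_1+iw$ and $\Re\ell\ge K\sqrt s+1$. Thus~\eqref{fflim} applies. Moreover $|\delta s/\ell^2|\le K^{-2}$, so the series can be integrated term by term. We obtain
\begin{equation}\label{fSer}
\sum_{n\ge0}c_n\int_0^\infty(\delta s)^n\int_{\R^{N-1}}G'(1+s,v)\int_{\Im w=-b}\phi_s(w)\,\ell^{-d-2n}\,dw\,dv\,ds=0.
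\end{equation}

\emph{Step 4. Computation of the limit.} For every $\mu\in\C$,
\[
\int_{\Im w=-b}\phi_s(w)\,\ell^{-\mu}\,dw=\frac{2\pi}{\Gamma(\mu)}\int\chi(\xi)\,\xi^{\mu-1}e^{-s\xi^2-\kappa\xi v_1}\,d\xi.
\]
Indeed, $e^{i\xi w}=e^{\xi\ell}e^{-\kappa\xi v_1}$, so for $\Re\mu>1$ this is the inversion formula for the Laplace transform of $\xi^{\mu-1}$; and both sides are entire in $\mu$. Furthermore,
\[
\int_{\R^{N-1}}G'(1+s,v)e^{-\kappa\xi v_1}\,dv=e^{(1+s)\kappa^2\xi^2},\qquad\int_0^\infty(\delta s)^ne^{-\delta s\xi^2}\,ds=\frac{n!}{\delta\,\xi^{2n+2}}.
\]
Therefore~\eqref{fSer} becomes
\[
\frac{2\pi}\delta\,S_{k,l}(\alpha)\int\chi(\xi)\,\xi^{d-3}e^{\kappa^2\xi^2}\,d\xi=0.
\]
The last integral is positive, so $S_{k,l}(\alpha)=0$.
\end{proof}

\begin{proof}[Proof of Proposition~$\ref{eSil}$]
We call $P$ a \emph{model} if it has positive degree and $P_0$ is one of the polynomials
\[
x^m\quad(N=1),\qquad(x_1+ix_2)^j(x_1-ix_2)^{j'}\quad(N=2),\qquad|x|^{2j}\quad(N\ge3).
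\]
There are countably many models. Let $\Exc$ consist of the positive rationals, of the $\alpha>0$ for which some model is silent, and of the positive zeros of the functions $S_{k,l}$. It is countable by Lemmas~\ref{eOne} and~\ref{eEnt}.

Let $\alpha\notin\Exc$. Suppose by contradiction that there is a silent $P\not\equiv0$ of degree $m\ge1$, and choose it with $N$ minimal. We first show, by a dimension reduction of Federer type, that $P_0$ has no zero $x_0\in\R^N\setminus\{0\}$.

If it has one, then $N\ge2$ and we may assume $x_0=e_N$. Let $\widetilde P_0$ be the lowest order term of $P_0(e_N+y)$, of degree $k\ge1$, and let $\widetilde P=e^{t\Delta}\widetilde P_0$. The terms of degree $k-1$ in Euler's identity
\[
(e_N+y)\cdot\nabla P_0(e_N+y)=mP_0(e_N+y)
\]
give $\partial_N\widetilde P_0=0$. Given $\psi\in\Sz$, we use the silence of $P$ with the test function $\psi((\cdot-e_N)/\rho)$. This yields
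\[
\int_0^\infty\!\!\int_{\R^N}F\bigl(\rho^{-k}P(-\rho^2s,e_N+\rho y)\bigr)\psi^s(y)\,dy\,ds=0.
\]
Letting $\rho\to0$, we obtain $J_0(\widetilde P,\psi)=0$ by dominated convergence. Taking $\psi(y)=\varphi(y')e^{-y_N^2}$ with $\varphi\in\Sz(\R^{N-1})$, we see that $\widetilde P$ is silent in dimension $N-1$. This contradicts the minimality of $N$.

Lemma~\ref{eCpx} now shows that all the complex zeros of $P_0$ lie in $\{z\cdot z=0\}$. By the Nullstellensatz, $P_0$ divides a power of $z\cdot z$. This polynomial is irreducible if $N\ge3$, and equals $(z_1+iz_2)(z_1-iz_2)$ if $N=2$. Hence $P$ is a constant multiple of a model, which contradicts $\alpha\notin\Exc$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{eMain}$]
Let $\Exc$ be given by Proposition~\ref{eSil}. The tangent polynomial at $(t,x_0)$ is not silent, so~\eqref{fMain} follows from~\eqref{fLim} and (T1). By~\eqref{fTan}, $|F(u)|\le CR^{m(1+\alpha)}$, and $m(1+\alpha)$ is not an integer. Lemma~\ref{eBers} therefore provides a polynomial for which the upper limit is finite. Finally, \eqref{fMain} and Taylor's formula show that $u(t)$ is not $C^\infty$ near $x_0$, which proves~\eqref{fSing}.
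\end{proof}

\section{The regularity threshold: real-valued solutions}\label{sReal}

\begin{proof}[Proof of Theorem~$\ref{eReal}$~{\rm(i)}]
Near a simple zero, the zero set of a real $C^1$ function is a $C^1$ hypersurface. So each of (b) and (c) implies (a), by Theorem~\ref{eSimple}. Since (d) implies (b) and (c), it remains to prove that (a) implies (d). Let $B\subset\Omega$ be a closed ball. The constants below do not depend on $x\in B$.

We first prove the Glaeser-type inequality
\begin{equation}\label{fGla}
|\nabla u(t,x)|^2\le C|u(t,x)|,\qquad x\in B.
\end{equation}
Suppose $a=|\nabla u(t,x)|>0$, and set $\varphi(r)=u(t,x+r\nabla u(t,x)/a)$. Since $\nabla u(t)$ and $\nabla^2u(t)$ are bounded, there is $c>0$ such that the segment $|r|\le ca$ lies in $\Omega$ and $\varphi'\ge a/2$ on it. A zero on this segment would be simple, so there is none. Hence $|\varphi(0)|\ge ca^2/2$, which is~\eqref{fGla}.

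Fix $x\in B$, and set $d=|u(t,x)|^{1/2}$, $\mu=2+2\alpha$ and $f(s,y)=F(u(t-s,x+y))$. By~\eqref{fGla},
\[
|u(t-s,x+y)-u(t,x)|\le C(s+d|y|+|y|^2),\qquad0\le s\le t/2.
\]
In particular,
\begin{equation}\label{fUp}
|f(s,y)|\le C(d+\sqrt s+|y|)^\mu.
\end{equation}
Moreover, if $d>0$, there is $c>0$ such that $v(s,y)=d^{-2}u(t-d^2s,x+dy)$ satisfies $\frac12\le|v|\le\frac32$ for $\sqrt s,|y|\le2c$. This function solves $-v_s=\Delta v+\lambda d^\mu F(v)$, and $F$ is smooth on its range. The interior estimates bound all its derivatives for $\sqrt s,|y|\le c$. Thus
\begin{equation}\label{fDer}
|\nabla^j_yf(s,y)|\le C_jd^{\mu-j}\qquad\text{for }\sqrt s,\,|y|\le cd.
\end{equation}

Fix an integer $n\ge\mu$ and $0<\rho\le1$. If $\rho\le d$ and $\sqrt s\le cd$, let $Q_s$ be the Taylor polynomial of degree $n-1$ of $f(s,\cdot)$ at $0$. Otherwise, let $Q_s=0$. We claim that
\begin{equation}\label{fTay}
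|f(s,y)-Q_s(y)|\le C\rho^\mu\Bigl(1+\frac{\sqrt s+|y|}\rho\Bigr)^n.
\end{equation}
In the second case $d\le\rho+\sqrt s/c$, and~\eqref{fTay} follows from~\eqref{fUp}. In the first case, the left-hand side is at most $Cd^{\mu-n}|y|^n\le C\rho^{\mu-n}|y|^n$. This follows from Taylor's formula and~\eqref{fDer} if $|y|\le cd$, and from~\eqref{fUp} and~\eqref{fDer} if $|y|>cd$.

Since $\psi^s$ annihilates polynomials, \eqref{fDuh} and~\eqref{fTay} give $|T^\psi_\rho u(t)|\le C\rho^{4+2\alpha}$ on $B$, for every $\psi\in\Sz$. Applying this to the derivatives of $\psi$, we obtain
\[
\|T^\psi_\rho u(t)\|_{C^j(B)}\le C_j\rho^{4+2\alpha-j},\qquad j\ge0.
\]
The Littlewood--Paley decomposition expresses $u(t)$ as a smooth function plus $\sum_{\nu\ge1}T^\psi_{2^{-\nu}}u(t)$, for a suitable $\psi\in\Sz$. By interpolation, this series converges in $C^\beta(B)$ for all $\beta<4+2\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{eReal}$~{\rm(ii)}]
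Given an open ball $B$, let $E_B$ be the set of $t\in(0,\Tma)$ such that $u(t)$ has a zero in $B$, but no simple zero in $B$. Let $t_0\in E_B$, let $x_0\in B$ be a zero of $u(t_0)$, and let $P$ be the tangent polynomial, of degree $m$. The real polynomial $h=P(-1,\cdot)$ satisfies
\[
-\Delta h+\tfrac12y\cdot\nabla h=\tfrac m2h.
\]
Hence $\int he^{-|y|^2/4}=0$, and $h$ changes sign. Hopf's lemma, applied in a ball of $\{h>0\}$ which touches $\{h=0\}$, shows that $h$ has a simple zero.

By~\eqref{fTan} and the interior gradient estimate, $\rho^{-m}u(t_0-\rho^2,x_0+\rho y)\to h(y)$ in $C^1_\loc(\R^N)$ as $\rho\to0$. Therefore $u(t)$ has a simple zero in $B$ for all $t<t_0$ close to $t_0$. Every point of $E_B$ is thus isolated from the left, and $E_B$ is countable. For $t$ outside the union of the $E_B$ over all rational balls, the simple zeros are dense in the zero set. The other assertions follow from~(i).
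\end{proof}

\begin{rem}\label{eExc}
Exceptional times exist. Let $\varphi,\chi\in C^\infty_{\mathrm c}(\R^N)$ be nonnegative, with $\varphi>0$ on the closed unit ball $\overline B$ and $\chi(0)>\varphi(0)$. Let $v$ and $u$ be the solutions with initial values $\varphi$ and $\varphi-\chi(\cdot/\varepsilon)$. For some $T>0$ independent of $\varepsilon$, we have $v\ge c>0$ on $[0,T]\times\overline B$ and $|u-v|\le Ce^{t\Delta}[\chi(\cdot/\varepsilon)]$ on $[0,T]\times\R^N$. If $\varepsilon$ is small, then $u>0$ on $\{T\}\times\overline B$ and on $[0,T]\times\partial B$, while $u(0,0)<0$. At the last time $t_0\in(0,T)$ at which $\min_{\overline B}u\le0$, the function $u(t_0)$ is nonnegative in $B$ and vanishes at some point of $B$. It has no simple zero in $B$, so it satisfies~(d) there.
\end{rem}

\section{Non-regularity at fixed times: the Schr\"odinger equation}\label{sSch}

\begin{proof}[Proof of Theorem~$\ref{eSch}$]
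We first observe that, uniformly in $x$,
\begin{equation}\label{fTime}
|u(t,x)-u(t',x)|=o(|t-t'|^{1/2}).
\end{equation}
Indeed, let $\varphi$ be an even mollifier. The uniform continuity of $\nabla u$ implies that $T^\varphi_\rho u-u=o(\rho)$ and $\Delta T^\varphi_\rho u=o(1/\rho)$. By the equation, $\partial_tT^\varphi_\rho u=o(1/\rho)$, and we choose $\rho=|t-t'|^{1/2}$.

Next we define the exceptional set. Fix a countable family of cut-off functions $\chi$ such that every neighborhood of every point contains the support of one which equals $1$ near that point. Consider the sets
\[
\{t\in I;\ \chi u(t)\in\mathcal B\}\quad\text{and}\quad\{t\in I;\ \|u(t)\|_{C^\beta(B)}\le M\}.
\]
Here $\mathcal B$ runs through a countable base of open sets of the separable space $H^{3+\alpha+\frac k2}$, with $1\le k\le N$, and $B$, $\beta$, $M$ are as in the proof of Theorem~\ref{eAll}. Let $E$ be the countable set of times which belong to one of these sets and are isolated from the left in it.

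Let $t_0\in I\setminus E$, let $x_0$ be a simple zero of $u(t_0)$, and set $\ell(y)=\nabla u(t_0,x_0)\cdot y$. In this proof, $\psi^s$ stands for $e^{-is\Delta}\psi$. The Fourier transform of $F(\ell)$ is homogeneous and is not supported at $0$, so it does not vanish identically on $\{0<|\xi|<1\}$. The multiplier $\int_0^1e^{is|\xi|^2}ds$ has no zero in this set. We can therefore choose $\psi\in\Sz$ such that
\[
J=\int_0^1\!\!\int_{\R^N}F(\ell(y))\psi^s(y)\,dy\,ds\ne0.
\]
If $t_0-\rho^2\in I$, equation~\eqref{NLS} yields
\begin{align*}
D_\rho(x)&:=T^{\psi^1}_\rho u(t_0-\rho^2)(x)-T^\psi_\rho u(t_0)(x)\\
&\phantom:=i\lambda\rho^2\int_0^1\!\!\int_{\R^N}F\bigl(u(t_0-\rho^2s,x+\rho y)\bigr)\psi^s(y)\,dy\,ds.
\end{align*}
Along any sequences satisfying~\eqref{fSeq}, it follows from~\eqref{fTime} that the functions $\rho_n^{-1}u(t_0-\rho_n^2s,x_n+\rho_ny)$ converge to $\ell(y)$ and are bounded by $C(1+|y|)$. Hence $\rho_n^{-3-\alpha}D_{\rho_n}(x_n)\to i\lambda J$. As in~\eqref{fLow}, we deduce that
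\begin{equation}\label{fLow2}
|D_\rho|\ge\eta\rho^{3+\alpha}\quad\text{on }\Sigma_\rho
\end{equation}
for all small $\eta>0$ and $\rho\le\eta$ with $t_0-\rho^2\in I$.

Suppose that $u(t_0)$ is $C^\beta$ near $x_0$, with $\beta>3+\alpha$ rational. Since $t_0\notin E$, there is a sequence $\rho_n\downarrow0$ such that $u(t_0-\rho_n^2)$ is bounded in $C^\beta(B)$ for a ball $B\ni x_0$. By (T1), $D_{\rho_n}(x_0)=O(\rho_n^\beta)$, which contradicts~\eqref{fLow2}.

Suppose finally that $u(t_0)$ vanishes on a $C^1$ submanifold of codimension $k$ containing $x_0$, and is in $H^{3+\alpha+\frac k2}$ near $x_0$. Since $t_0\notin E$, there exist $\chi$ equal to $1$ near $x_0$ and $\rho_n\downarrow0$ such that $\chi u(t_0-\rho_n^2)\to\chi u(t_0)$ in that space. By (T2),
\[
\|D_{\rho_n}\|_{L^2(B(x_0,\eta))}=o\bigl(\rho_n^{3+\alpha+\frac k2}\bigr).
\]
This again contradicts~\eqref{fLow2}, because $|\Sigma_\rho|\ge c\rho^k$.
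\end{proof}

\end{document}
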